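\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Out}{\mathrm{Out}\,}
\newcommand{\In}{\mathrm{In}\,}
\newcommand{\Seq}{\mathrm{Seq}}
\newcommand{\la}{\mathtt{a}}
\newcommand{\lb}{\mathtt{b}}
\newcommand{\lc}{\mathtt{c}}
\newcommand{\wt}{\mathrm{wt}}

\begin{document}

\title[Schnyder woods of any genus in linear time]{Schnyder woods for polygonal surfaces of any genus in linear time, with an application to encoding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Castelli Aleardi, Fusy and Lewiner defined Schnyder woods for triangulations of genus $g$ with $n$ vertices, and computed them in time $O((n+g)g)$. We compute them in the optimal time $O(n+g)$, with a constant that does not depend on the genus. The same algorithm applies to every 3-connected map of face-width at least 3, to which it adds at most $4g$ diagonals, and it extends to non-orientable surfaces. As an application, we encode a triangulation of genus $g\geq1$ in time $O(n+g)$ with $n\log_2\frac{256}{27}+2g\log_2 g+O(g\log(2+n/g))$ bits. This length is asymptotically optimal, uniformly in the range $n\geq 70g$.
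\end{abstract}

\maketitle

\section{Introduction}

A Schnyder wood splits the inner edges of a plane triangulation into three trees by means of a local rule at each vertex~\cite{Sch89,Sch90}. The structure extends to 3-connected plane maps~\cite{Fel01}. It owes much of its use in drawing and coding to the fact that it can be computed in linear time, by shelling the map from its outer face.

Castelli Aleardi, Fusy and Lewiner~\cite{CFL09} carried the shelling over to triangulations of genus $g$. Their \emph{$g$-Schnyder woods} obey the planar rule except at the ends of $2g$ special edges, and one of the colors forms a cut-graph together with these edges. Their main theorem is that such a wood always exists and can be computed in time $O((n+g)g)$, where $n$ is the number of vertices. This is quadratic in the size of the input when $g$ is of order $n$. In this article we remove the factor $g$, and we also remove the assumption that the faces are triangles.

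\subsection{Related work}

\subsubsection{Schnyder woods on surfaces}
Gon\c{c}alves and L\'ev\^eque~\cite{GL14} defined Schnyder woods without special edges on the torus. For toroidal triangulations these can be computed in linear time~\cite{DGL17,CFKP25}. Gon\c{c}alves, Knauer and L\'ev\^eque~\cite{GKL19} extended this notion to higher genus by allowing outdegrees $6,9,\ldots$, and Suagee~\cite{Sua20} announced its existence on triangulations of large edge-width. These structures do not come with a cut-graph, and we work with the notion of~\cite{CFL09}. We know of no earlier improvement of the time bound of~\cite{CFL09} for unbounded genus.

\subsubsection{Shelling 3-connected maps}
In the plane, Kant's canonical orderings~\cite{Kan96} shell a 3-connected map in linear time and yield Schnyder woods~\cite{DTV99}. Our conquest operator is modeled on the planar one of Fusy, Poulalhon and Schaeffer~\cite{FPS08}. Scanning the boundary from one end is also a planar idea~\cite{Bre00,BBC11}. The extension to 3-connected maps of higher genus and face-width at least 3 was proposed as a further problem in~\cite{CFL09}.

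\subsubsection{Encoding triangulations}
Poulalhon and Schaeffer~\cite{PS06} encode plane triangulations in linear time at the optimal rate of $\log_2\frac{256}{27}\approx3.245$ bits per vertex. In genus $g$, the code of~\cite{CFL09} has $4n+O(g\log n)$ bits and takes time $O((n+g)g)$. The optimal rate was later reached for fixed genus~\cite{CFL10}. It was then reached in linear time, by Lu~\cite{Lu14} for bounded genus, with an error term $o(n)$, and by Despr\'e, Gon\c{c}alves and L\'ev\^eque~\cite{DGL17} on the torus.

\subsection{Contributions}
In Section~\ref{sec:woods} we define $g$-Schnyder woods for polyhedral maps, that is, 3-connected maps of face-width at least 3. On triangulations the definition is that of~\cite{CFL09}. We prove that such a wood exists and can be computed in time linear in the number of edges, whatever the genus (Theorem~\ref{thm:main}). Up to $4g$ diagonals are added to non-triangular faces, and some maps require $2g$. The result extends to non-orientable surfaces (Proposition~\ref{prop:nonor}).

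The factor $g$ in~\cite{CFL09} comes from a global search for a non-separating chord, which is repeated for each special edge. We replace this search by a local certificate. If a corner of the boundary has a chord that points forward, and the next corner has a chord that points backward, then the first chord is non-separating. A single scan with a stack finds all the certificates that are needed.

In Section~\ref{sec:code} we use the scan to turn a triangulation of genus $g$ into a plane triangulation with $n+O(g)$ vertices, in a reversible way. This gives a linear-time code that is asymptotically optimal even when the genus grows linearly with $n$ (Theorem~\ref{thm:code}).

Running times refer to a word RAM with words of logarithmic size. All constants in $O(\cdot)$ are absolute.

\section{Schnyder woods for plane maps}

We recall the planar definition in the form that we shall generalize. Each edge consists of two \emph{brins} (half-edges). We give a brin a type $\Out i$ or $\In i$, where $i\in\{0,1,2\}$ is its \emph{color}, taken modulo 3. The types induce \emph{labels} on the angles. The angles next to a brin $\In i$ have label $i$. The angles just before and just after a brin $\Out i$, in counterclockwise (ccw) order, have labels $i+1$ and $i-1$ respectively. A ccw sequence of brins around a vertex is \emph{complete} if it has the form
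\begin{equation}\label{eq:sector}
\Seq(\In 1),\ \Out 0,\ \Seq(\In 2),\ \Out 1,\ \Seq(\In 0),
\end{equation}
where $\Seq$ stands for zero or more repetitions.

\begin{definition}[\cite{Sch90,Fel01}]\label{def:plane}
Let $G$ be a 3-connected plane map with outer face $v_0v_1v_2$ in ccw order. A \emph{Schnyder wood} gives a type to each brin of an inner edge, so that the following conditions hold.
\begin{itemize}
\item \textbf{Edge condition.} The two brins of an edge are $\Out i$ and $\In i$, or $\Out i$ and $\Out j$ with $i\neq j$.
\item \textbf{Vertex condition.} The inner brins at $v_i$ are $\In i$. Around an inner vertex there is a brin $\Out 2$ followed by a complete sequence.
\item \textbf{Face condition.} In ccw order around an inner face, the labels form a nonempty interval of $0$'s, one of $1$'s, and one of $2$'s.
\end{itemize}
\end{definition}

Such a wood is computed by repeatedly removing the faces around a boundary vertex, with the edge $v_0v_1$ kept until the end. The reader may picture the remaining faces below a boundary path that runs from $v_0$ on the left to $v_1$ on the right. The removed vertex sends color 0 to the left and color 1 to the right, and it receives color 2 from below.

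\section{Concepts of topological graph theory}\label{sec:concepts}

\subsection{Polyhedral maps}
Surfaces are closed and connected, and they are orientable except in Section~\ref{sec:nonor}. A \emph{map} is an embedded graph whose faces are open disks. A \emph{cut-graph} is a spanning subgraph whose complement in the surface is an open disk.

A map is \emph{polyhedral} if its graph is simple with minimum degree at least 3, each face is bounded by a cycle, and two distinct faces meet in nothing, a vertex, or an edge. This is equivalent to being 3-connected of face-width at least 3~\cite[Section~5.5]{MT01}. \emph{Triangulations} are simple, as in~\cite{CFL09}, and have at least four vertices, so they are polyhedral. We use polyhedrality in the following form.
\begin{itemize}
\item[(P)] If two vertices lie on two distinct faces, they are joined by an edge that lies on both faces. In particular, an edge with both ends on a face is an edge of that face.
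\end{itemize}

A \emph{diagonal} is a new edge drawn in a face between two of its non-consecutive vertices. Adding a diagonal preserves polyhedrality. Indeed, the graph stays simple by (P), the two new faces meet in the diagonal, and any other face meets each of them in nothing, a vertex, or an edge.

A map is \emph{rooted} if it has a marked triangular face $v_0v_1v_2$, the \emph{root-face}, which lies to the right of the walk $v_0,v_1,v_2$. (If there is no triangle, one diagonal creates one.) This face and its edges and vertices are \emph{outer}, and all others are \emph{inner}. We call $v_0v_1$ the \emph{base edge}, and we call its inner side the \emph{base face} $f_*$.

\subsection{Fans, boundary walks and contacts}
Fix a rooted polyhedral map $G$. A state of the traversal consists of a map $M$ obtained from $G$ by adding diagonals, a set $U$ of inner faces of $M$, a set of \emph{special} edges, and a \emph{parent edge} for some of the inner vertices. The faces not in $U$ are \emph{conquered}. Initially $M=G$, only the root-face is conquered, and there are no special edges or parent edges.

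An edge is \emph{open} if it is not special and both its sides are in $U$. Otherwise it is \emph{closed}. Let $D$ be the graph on $U$ formed by the duals of the open edges. A vertex is \emph{reached} if it is incident to a closed edge. A reached vertex is \emph{active} if it is outer or has a parent edge, and \emph{passive} otherwise. We maintain three invariants until $U$ is empty.
\begin{itemize}
\item[(I1)] $D$ is connected and contains $f_*$.
\item[(I2)] Every reached vertex lies on a conquered face. A passive vertex lies on exactly one conquered face. Special edges and diagonals have active ends, and every diagonal is closed.
\item[(I3)] Every conquered inner face has a distinguished vertex, its \emph{apex}. The apex and its two neighbors on the face are active.
\end{itemize}
They hold initially, since a dual path can avoid the root-face by turning around the outer vertices.

A \emph{fan} at a vertex $v$ is a ccw sequence $x=(e_0,f_1,e_1,\ldots,f_k,e_k)$ of consecutive edges and faces around $v$, where $k\geq1$, the faces are in $U$, the edges $e_0,e_k$ are closed, and the \emph{middle} edges $e_1,\ldots,e_{k-1}$ are open. We write $w_i$ for the other end of $e_i$. A fan is active or passive according to its vertex. By (I2) we have $e_0\neq e_k$, and a passive vertex has a single fan, which has at least two faces.

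The \emph{successor} of $x$ is the fan at $w_k$ that starts with $e_k,f_k$. The cycles of this permutation of the fans are the \emph{boundary walks}. The fans at $v_0$ and $v_1$ that contain $f_*$ are the \emph{root fans} $r_0$ and $r_1$. The successor of $r_1$ is $r_0$. Their boundary walk, read from $r_0$ to $r_1$, is the \emph{main walk}. We say that $x$ \emph{precedes} $x'$ if both are on the main walk and $x$ comes strictly earlier.

Consider the reached vertices and the closed edges on the contour of a face $f\in U$, leaving out the base edge. The connected components of this subgraph are the \emph{contacts} of $f$. By (I1) each contact is a path, possibly a single vertex, and it is a piece of a boundary walk. An active non-root fan is \emph{free} if each of its faces has exactly one contact.

Let $x$ be an active non-root fan at $v$, and let $f$ be one of its faces. Walk ccw around $f$ from $v$ to the end of the contact of $v$, and then continue to the next reached vertex. The fan at this vertex that contains $f$ is the \emph{hit} of $f$ from $x$. For $i<k$ the edge $e_i$ is open, so the hit of $f_i$ is $x$ itself exactly when $f_i$ has one contact. The hit of $f_k$ is never $x$, because the walk stops at $w_k$ at the latest. The \emph{target} $t(x)$ is the first of the hits of $f_1,\ldots,f_k$ that differs from $x$. Thus, if $x$ is not free, $t(x)$ is the hit of the first face of $x$ that has several contacts, and it lies on another contact of that face than $v$.

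\subsection{Conquest and cut operators}

\begin{lemma}\label{lem:disk}
The faces of a free fan $x$ at $v$ form a closed disk, bounded by two paths $P^+$ and $P^-$ from a vertex $y$ to a vertex $z$. The path $P^+$ is the union of the contacts of these faces, and it passes through $v$. If $U=\{f_*\}$, then $P^-$ is the base edge. Otherwise $x$ does not contain $f_*$, the edges of $P^-$ are open, and the inner vertices of $P^-$ are unreached and include $w_1,\ldots,w_{k-1}$.
\end{lemma}

\begin{proof}
If $f_*$ has only one contact, then all its edges are closed, and $U=\{f_*\}$ by (I1). The statement is clear in this case, so assume that $x$ does not contain $f_*$.

Since $e_0\neq e_k$, property (P) shows that consecutive faces $f_i,f_{i+1}$ meet only in $e_i$, and that other pairs of faces of $x$ meet only in $v$. So these faces form a closed disk. Suppose that $w_i$ is reached, with $0<i<k$. Then the unique contact of $f_i$ contains both ends of $e_i$, so $e_i$ is the only open edge of $f_i$. The same holds for $f_{i+1}$. Hence $\{f_i,f_{i+1}\}$ is a component of $D$, contrary to (I1).

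So the contacts form a subpath $P^+$ of the boundary of the disk, containing $e_0$ and $e_k$. By the definition of a contact, all other edges of that boundary are open and all its other vertices are unreached.
\end{proof}

We name $y$ and $z$ so that the boundary walk follows $P^+$ from $y$ to $z$. The operation $\mathtt{conquer}(x)$ removes the faces of $x$ from $U$ and makes $v$ their apex. For $0<i<k$, it gives $w_i$ the parent edge $e_i$. If $y$ or $z$ is passive, that vertex receives its edge of $P^+$ as parent edge.

The fans at the inner vertices of $P^+$ \emph{vanish}. They are $x$ and possibly some fans with one face, so they are all active, and none is a root fan. The fan at $y$ loses its last face, the fan at $z$ loses its first face, and $P^-$ replaces $P^+$ in the boundary walk.

\begin{lemma}\label{lem:conquer}
If $U\neq\{f_*\}$, a conquest preserves the invariants.
\end{lemma}

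\begin{proof}
The faces across two consecutive edges of $P^-$ are joined in $D$ by turning around their common vertex, outside the disk. A path of $D$ can enter and leave the disk only across $P^-$, so it can be rerouted. This gives (I1). The new passive vertices are the inner vertices of $P^-$ other than the $w_i$, and each lies on one face of $x$. The old passive vertices on the disk become active. This gives (I2). Finally $v$ and $w_0,\ldots,w_k$ are active afterwards, which gives (I3).
\end{proof}

Now let $x$ be an active non-root fan at $v$ that is not free. Let $f$ be its first face with several contacts, and let $z$ be the vertex of $t(x)$. The operation $\mathtt{cut}(x)$ has two steps.
\begin{enumerate}
\item If $z$ is passive, let $F$ be its conquered face. Join $z$ to the apex of $F$ by a diagonal, which becomes the parent edge of $z$. Both pieces of $F$ keep the same apex.
\item If $vz$ is not an edge, add it as a diagonal of $f$, and put both pieces of $f$ in $U$. Declare $vz$ special.
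\end{enumerate}
Step~1 is possible by (I3). If $vz$ is already an edge, it lies on $f$ by (P). It is not the base edge, since $x$ is not a root fan. It joins two different contacts, so it is open. In all cases the cut splits each of $x$ and $t(x)$ into two fans, reaches no new vertex, and preserves (I2) and (I3). We write $x^L$ for the first of the two parts of $x$.

\begin{lemma}\label{lem:cut}
If $D$ is still connected after $\mathtt{cut}(x)$, then $x^L$ is free.
\end{lemma}

\begin{proof}
The faces before $f$ in $x$ still have one contact. If $vz$ is the edge just before $f$ in $x$, there is nothing more to prove. Otherwise the last face of $x^L$ is bounded by $vz$ and by the ccw arc of $f$ from $v$ to $z$. This arc consists of part of the contact of $v$, followed by a path with no reached inner vertex. If that path were the base edge, the face would have no open edge, and $D$ would be disconnected. Hence the face has one contact.
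\end{proof}

\section{Schnyder woods for polyhedral maps of arbitrary genus}\label{sec:woods}

\subsection{Definition}

\begin{definition}\label{def:wood}
Let $G$ be a rooted polyhedral map of genus $g$. A \emph{$g$-Schnyder wood} of $G$ consists of a map $G^+$ obtained by adding diagonals to $G$, a set of \emph{special} inner edges of $G^+$, and an assignment of types. Each special edge is doubled into two copies that enclose a \emph{special face}. Each brin of an inner edge or of a copy then has a type, and the copies do not use color 2. The edge condition of Definition~\ref{def:plane} must hold, and so must the face condition at every non-special inner face, together with the following conditions.
\begin{itemize}
\item \textbf{Root-face condition.} No special edge meets $v_2$, and the inner brins at $v_2$ are $\In2$. For $i\in\{0,1\}$, the root-face and the special faces divide the brins at $v_i$ into \emph{sectors}. The inner brins of the sector that contains the base edge are $\In i$. The inner brins of every other sector form a complete sequence.
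\item \textbf{Local condition.} Each inner vertex has exactly one brin $\Out2$. This brin and the special faces divide the other brins at the vertex into sectors, and each sector is complete.
\item \textbf{Cut-graph condition.} The edges with a brin $\Out2$, together with $v_0v_2$ and $v_1v_2$, form a spanning tree $T_2$ directed toward $v_2$. The graph $G_2$ formed by $T_2$ and the (undoubled) special edges is a cut-graph of $G^+$.
\end{itemize}
\end{definition}

By Euler's relation there are exactly $2g$ special edges.

\smallskip
\emph{Remark 1.} A triangulation has no diagonals. After doubling it has $3n+8g-9$ inner edges, and the vertex conditions prescribe $3(n-3)+8g$ outgoing brins. So no edge is directed both ways, and we recover the $g$-Schnyder woods of~\cite{CFL09}. There as here, a sector of $v_0$ or $v_1$ may contain brins $\In2$, which is why we include two outer edges in $T_2$. For $g=0$ and no diagonals we recover Definition~\ref{def:plane}.

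\smallskip
\emph{Remark 2.} Diagonals cannot be avoided in general. Let $G$ be cubic, for instance the dual of a triangulation that has a vertex of degree 3. A vertex that meets $s\geq1$ special edges and $d$ diagonals has $3+d+s$ brins after doubling. An inner vertex needs $2s+3$ outgoing brins. Each of $v_0,v_1$ needs $2s$ outgoing brins, two outer brins, and one more brin in the sector of the base edge. Thus $d\geq s$, and there are at least $2g$ diagonals.

\subsection{Computing Schnyder woods in one scan}
An active non-root fan $x$ on the main walk is \emph{backward} if $t(x)$ precedes $x$, and \emph{forward} otherwise. In particular it is forward if its target lies on another boundary walk. A free fan is forward, because its target is the fan at the end $z$ of $P^+$. We declare $r_1$ to be backward.

Each conquest comes with the following \emph{coloring rule}, in which outer edges are left without types.
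\begin{itemize}
\item In each vanishing fan, the first brin gets $\Out0$, the last gets $\Out1$, and the middle ones get $\In2$.
\item A vertex that receives a parent edge gets $\Out2$ on that edge.
\item If $y$ was already active, its brin on $P^+$ gets $\In0$. If $z$ was already active, its brin on $P^+$ gets $\In1$.
\end{itemize}
For a special edge, the rule applies to the copy on the side of the disk. The diagonal in Step~1 of a cut gets $\Out2$ at the passive vertex and $\In2$ at the apex.

The algorithm uses a stack $S$ of fans.
\begin{tabbing}
\quad\=\quad\=\quad\=\kill
\textsc{Scan}$(G)$\\
\>$S\leftarrow(r_0)$;\\
\>\texttt{while} $U\neq\emptyset$:\\
\>\>let $x$ be the top of $S$, and $x'$ the next active fan on the main walk;\\
\>\>\texttt{if} $x$ is free: $\mathtt{conquer}(x)$, color, and pop the fans that vanished;\\
\>\>\texttt{else if} $x'$ is forward: push $x'$;\\
\>\>\texttt{else}: $\mathtt{cut}(x)$, and replace $x$ by $x^L$ on $S$.
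\end{tabbing}
By (P), each inner face at $v_2$ meets the root-face only in $v_2$ or in an edge at $v_2$. So the fan at $v_2$ is initially free, and the algorithm begins by pushing and conquering it.

\begin{theorem}\label{thm:main}
Every rooted polyhedral map of genus $g$ with $m$ edges has a $g$-Schnyder wood with at most $4g$ diagonals, which can be computed in time $O(m)$. In particular, a $g$-Schnyder wood of a triangulation of genus $g$ with $n$ vertices can be computed in time $O(n+g)$.
\end{theorem}

The proof occupies the next three subsections. Lemmas~\ref{lem:term} and~\ref{lem:time} give termination and the running time. Lemma~\ref{lem:local} gives the local conditions. Lemma~\ref{lem:cutgraph} gives the cut-graph condition and the number of diagonals.

\subsection{Termination and complexity}

\begin{lemma}\label{lem:consec}
Let $x$ be an active fan on the main walk, $x\neq r_1$, and let $x'$ be the next active fan.
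\begin{itemize}
\item[(i)] $(x,x')\neq(r_0,r_1)$.
\item[(ii)] If $u\in\{x,x'\}$ is neither a root fan nor free, then $t(u)$ is not one of the fans from $x$ to $x'$ inclusive.
\item[(iii)] If a face belongs to both $x$ and $x'$, then $x'$ is the successor of $x$, and this face is the last face of $x$ and the first face of $x'$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Q$ be the part of the main walk from the vertex $v$ of $x$ to the vertex $v'$ of $x'$. Either $Q$ is a single edge, or its inner vertices are passive. In the second case, (I2) shows that $Q$ follows the contour of a conquered inner face $F$. This face has at least three active vertices by (I3), so $v$ and $v'$ are distinct and are not adjacent on $F$. In both cases (P) shows that two vertices of $Q$ lying on a face of $U$ are joined by a closed edge of that face.

(i) Otherwise $Q$ joins $v_0$ to $v_1$. It is not the base edge, which is the first edge of $r_0$ and hence not its last. So $F$ contains $v_0$ and $v_1$, and therefore the base edge. This is impossible, as $f_*\in U$.

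(ii) Otherwise the vertices of $u$ and $t(u)$ are joined by a closed edge of a face of $u$, although they lie in different contacts of that face. This edge must be the base edge, so $u$ is a root fan, a contradiction.

(iii) The face contains $v$ and $v'$. If $Q$ were not a single edge, (P) would make them adjacent on $F$. So $Q=vv'$, and this edge lies on the face. It is the last edge of $x$ and the first edge of $x'$, and the claim follows.
\end{proof}

The next lemma is the certificate that replaces the global search.

\begin{lemma}\label{lem:cross}
Let $x,x'$ be as in Lemma~\ref{lem:consec}, with $x'$ backward. Then $x\neq r_0$. If moreover $x$ is forward and not free, then $D$ is still connected after $\mathtt{cut}(x)$.
\end{lemma}

\begin{proof}
If $x'=r_1$, then $x\neq r_0$ by Lemma~\ref{lem:consec}(i). Otherwise $x'$ is not free, and $t(x')$ precedes $x$ by Lemma~\ref{lem:consec}(ii). So again $x\neq r_0$.

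Suppose that the cut disconnects $D$. It deletes one edge of $D$ or splits one vertex, so there are two components, one on each side of the new special edge. Go around the boundary walk of $x$ as it was before the cut, passing through the angles of its fans in order. The component of the current angle changes exactly when we cross an end of the special edge, that is, inside $x$ and inside $t(x)$. The walk is closed, so it contains $t(x)$. Since $x$ is forward, Lemma~\ref{lem:consec}(ii) shows that $t(x)$ comes strictly after $x'$. In particular $x'\neq r_1$, and the order on the main walk is
\[
t(x'),\quad x,\quad x',\quad t(x).
\]

The fans $t(x')$ and $x'$ therefore lie in different components. But before the cut they shared the face $f'$ whose hit from $x'$ is $t(x')$. So the cut has split $f'$, which means that $f'$ is also the face whose hit from $x$ is $t(x)$. By Lemma~\ref{lem:consec}(iii), $x$ and $x'$ are consecutive on one contact of $f'$. The two hits then coincide, so $t(x)=t(x')$, a contradiction.
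\end{proof}

\begin{lemma}\label{lem:stable}
Suppose that a forward fan $x$ on the main walk is conquered, or is cut without disconnecting $D$. Then every forward fan $u$ that precedes $x$ and does not vanish is still forward.
\end{lemma}

\begin{proof}
A cut splits only $x$ and $t(x)$, and neither precedes $x$. In a conquest, $u$ is the fan at $y$ or precedes it. Among the fans up to that one, the only change is that the fan at $y$ loses its last face. So the fans preceding $u$ are unchanged and remain the initial part of the main walk, while $u$ at most loses its last face.

Let $h$ be a face that remains in $u$. The walk defining its hit first runs backward along the main walk. It leaves the contact by the base edge, or by the open edge just before $h$ in $u$ or in a fan preceding $u$. By the previous paragraph, the operation does not close this edge, and it attaches no diagonal to the angles passed so far. The walk then runs through vertices that were unreached. So after the operation it stops either at the same angle as before (or a part of it), or at a newly reached vertex. In the latter case the hit lies on $P^-$ and comes after $u$.

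Hence a hit that was equal to $u$ stays equal to $u$, or becomes a fan that is neither $u$ nor before $u$. A hit that was neither $u$ nor before $u$ keeps this property. So the first hit different from $u$ still does not precede $u$.
\end{proof}

\begin{lemma}[Termination]\label{lem:term}
Throughout \textsc{Scan}, the invariants hold, $S$ lists the first $|S|$ active fans of the main walk, and all fans of $S$ other than $r_0$ are forward. The algorithm stops after $O(m)$ iterations.
\end{lemma}

\begin{proof}
A push preserves these properties. The fan $r_1$ is never pushed, so $x'$ always exists. A conquest preserves them by Lemmas~\ref{lem:conquer} and~\ref{lem:stable}. In the third branch, Lemma~\ref{lem:cross} shows that $x\neq r_0$, so $x$ is forward, and that $D$ stays connected. Then $x^L$ is free by Lemma~\ref{lem:cut}, hence forward, and Lemma~\ref{lem:stable} applies to the rest of $S$. No operation activates a passive fan that precedes the resulting top of $S$.

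No operation creates an open edge, and every conquest but the last closes one. So there are at most $m$ conquests. Each cut is followed at once by a conquest, so $M$ always has $O(m)$ edges. Only finitely many pushes occur in a row, so the algorithm stops. Each pushed fan is eventually popped, and the number of pops is at most the total length of the paths $P^+$. This total is $O(m)$, because each side of an edge is conquered once.
\end{proof}

\begin{lemma}[Execution time]\label{lem:time}
\textsc{Scan} can be implemented to run in time $O(m)$.
\end{lemma}

\begin{proof}
We use the interval split-find structure~\cite{GT85,IA87}. In an array of $N$ cells, it marks a cell or finds the nearest marked cell on either side of a given one, and $q$ operations take time $O(N+q)$. (Divide the array into blocks of about $\frac12\log_2N$ cells, and handle each block by a bit mask and table look-up. The blocks that contain a mark divide the others into intervals, and each block stores the name of its interval. When an interval is split, rename the smaller part. Renaming costs $O(N)$ in total.)

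We store the contours of the faces of $G$ and the cyclic orders of angles around its vertices in such arrays. Each cyclic list is written twice in a row. When a cut splits a face of $U$, one piece is conquered in the next iteration, for which no query is needed. At all other times each face of $G$ has at most one piece in $U$, so we identify the angles of that piece with angles of $G$. The angles of a fan are consecutive in $G$, because open edges are edges of $G$. We keep four kinds of marks, none of which is ever removed:
\begin{itemize}
\item[(a)] on the contours, the reached vertices;
\item[(b)] on the contours, the active vertices;
\item[(c)] around the vertices, the angles of faces that have at least two reached vertices;
\item[(d)] around the vertices, the angles that are next to a closed edge or are split by a special diagonal.
\end{itemize}
A piece in $U$ has two reached vertices if and only if its face of $G$ does, since the ends of a diagonal are reached. For each face of $U$ we also keep the number of its contacts. This is its number of reached vertices minus its number of closed non-base edges. Each decision of \textsc{Scan} now takes $O(1)$ queries.

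\emph{Fans.} The marks (d) give the first and last angle of the fan that contains a given angle. Membership in $S$ is recorded at these angles.

\emph{The next active fan.} A run of passive fans follows the contour of a conquered face along edges of $G$. So the marks (b) give the active fans at both ends of the run. This yields $x'$ from $x$.

\emph{Freeness.} The first and last faces of a fan are tested by their counters. Any other face of the fan has several contacts if and only if it has two reached vertices. So the marks (c) give the first face $f$ with several contacts, if there is one.

\emph{The target.} We need the vertex at which the ccw walk around $f$ leaves the contact. If $f$ is not the first face of the fan, it is the vertex of the fan. For the first face we compute it when the fan is examined as $x'$, and we store it if the fan is pushed. It equals $w_0$, unless the predecessor of the fan is a non-root fan with one face. Such a predecessor is active, so it is the top of $S$, and we copy its stored vertex. A stored vertex stays valid, because the fans that precede a fan of $S$ do not change while that fan is on $S$. From this vertex the walk follows edges of $G$, and the marks (a) give its end.

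\emph{Direction.} Suppose that $x'\neq r_1$ is not free. If $t(x')$ is active, it precedes $x'$ if and only if it is in $S$. If it is passive, Lemma~\ref{lem:consec}(ii) shows that it precedes $x'$ if and only if both active fans delimiting its run are in $S$.

It remains to count the updates. A vertex is reached once and activated once, each time at a cost proportional to its degree. A face gets its second reached vertex once, at a cost proportional to its degree. Closing an edge costs $O(1)$. So does inserting a special diagonal: one piece has one contact, and the other has one contact fewer than the face had. Apart from these updates, a conquest costs the total degree of its faces. The diagonals of Step~1 lie in conquered faces and play no role in the queries. We only record them, and we insert them at the end by one walk around each face. All these costs sum to $O(m)$.
\end{proof}

\subsection{The local conditions}
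Let $G^+$ be the final map $M$.

\begin{lemma}\label{lem:local}
The output of \textsc{Scan} satisfies the edge, root-face, local and face conditions.
\end{lemma}

\begin{proof}
The two brins of an edge, or of a copy, get their types at the same time. A middle edge of a conquered fan and a diagonal of Step~1 get $\Out2$ and $\In2$. An edge between inner vertices of $P^+$ gets $\Out1$ and $\Out0$. The first edge of $P^+$ gets $\Out0$ together with $\In0$ or $\Out2$, and the last edge gets $\Out1$ together with $\In1$ or $\Out2$. This is the edge condition. Special edges have active ends, so their copies never get color 2.

The first conquest settles $v_2$. At the other vertices we maintain the following description, in which sectors refer to the current special edges and outer brins are ignored.
\begin{itemize}
\item No brin at an unreached or passive vertex has a type. An active inner vertex has exactly one brin $\Out2$.
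\item The sector of $v_0$ containing the base edge consists of the brins of $r_0$ followed by $\Seq(\In0)$. That of $v_1$ consists of $\Seq(\In1)$ followed by the brins of $r_1$.
\item Every other sector of an active vertex is complete, or consists of $\Seq(\In1)$, the untyped brins of one fan, and $\Seq(\In0)$.
\end{itemize}
A newly activated vertex has one sector, which consists of one fan. A vanishing fan completes its sector. At an active $y$ the last brin of the fan becomes $\In0$, and at an active $z$ the first brin becomes $\In1$. A diagonal of Step~1 adds $\In2$ inside a fan that has vanished, so at $v_2$ or between $\Out0$ and $\Out1$. A special edge splits a fan and its sector at the same place. So the description is preserved. At the end there are no fans, every vertex is active, and the root-face and local conditions follow.

Now walk ccw around a non-special inner face. Along an inner edge the label increases by 0 or 1 modulo 3, by the edge condition. Along an outer edge it increases by 1, since the inner angles at $v_i$ next to outer edges have label $i$. It therefore suffices to show that the angles of label 2 form one nonempty proper interval. These angles are exactly the angles of vanished fans and their parts. When a face is conquered, they are its angles at the inner vertices of $P^+$, which form a proper interval containing the apex. A later diagonal joins the apex to a vertex outside this interval, so both pieces inherit the property.
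\end{proof}

\subsection{The cut-graph property}

\begin{lemma}\label{lem:cutgraph}
The output of \textsc{Scan} satisfies the cut-graph condition. There are exactly $2g$ cuts and at most $4g$ diagonals.
\end{lemma}

\begin{proof}
The parent edge of a vertex leads to a vertex that was active earlier. So $T_2$ is a spanning tree directed toward $v_2$.

When a face is conquered, call its part of $P^-$ its \emph{lower path}. Just after the conquest, the ends of this path are active and its inner vertices are passive. A diagonal of Step~1 splits a face and its lower path, and we give each piece its part. Thus every inner face $F$ of $G^+$ has a lower path, say with $p$ inner vertices and $p+1$ edges.

Each of these $p$ vertices was activated as the end of some $P^+$, by a closed edge. That edge lies on the unique conquered face of the vertex, so it is one of its two edges on the lower path. The ends of the lower path have no parent edge on it, and no edge is the parent edge of both its ends. Hence exactly one edge of the lower path is not in $T_2$. Call it the \emph{exit} of $F$. It is not special, because it is the base edge or was closed by a conquest.

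Conversely, consider an inner edge outside $G_2$. It is an edge of $G$, so it was initially open. It was closed by a conquest, and not as a middle edge, so it lies on a lower path and is an exit. The base edge is the exit of the base face. So the edges outside $G_2$ are exactly the exits.

The base edge leads to the root-face, and every other exit leads to a face that was conquered strictly later. The duals of the exits therefore form a spanning tree of the dual of $G^+$. The complement of $G_2$ is obtained by gluing the faces along this tree, so it is an open disk.

If there are $s$ cuts, Euler's relation for $G_2$ reads $n-(n-1+s)+1=2-2g$. So $s=2g$. Each cut adds at most two diagonals.
\end{proof}

This proves Theorem~\ref{thm:main}, since a triangulation has $m=3n+6g-6$ edges.

\subsection{Non-orientable surfaces}\label{sec:nonor}
The pattern~\eqref{eq:sector} and the face condition are unchanged if we reverse the orientation and exchange the colors 0 and 1. So Definition~\ref{def:wood} makes sense on any surface. Choose a local orientation at each vertex, taking at the outer vertices the one given by the root-face. Read each vertex condition in the local orientation. To read an edge or face condition, orient a neighborhood of the edge or face, and exchange 0 and 1 at the vertices whose local orientation disagrees.

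\begin{proposition}\label{prop:nonor}
A rooted polyhedral map with $m$ edges on a surface of Euler characteristic $2-\gamma$ has a Schnyder wood in this sense, with $\gamma$ special edges and at most $2\gamma$ diagonals. It can be computed in time $O(m)$.
\end{proposition}

\begin{proof}
Fans, contacts and boundary walks are defined as before, up to direction. Direct the main walk from $r_0$ to $r_1$, avoiding the base edge. This orders each fan on it, and we read ``ccw'' at that fan in this order. The algorithm takes hits from, conquers, and cuts only fans of the main walk. The disk of Lemma~\ref{lem:disk} is oriented by its fan, and the coloring rule is applied in that orientation.

The one new phenomenon is that a cut may reverse a part of the main walk. That part comes after $x^L$, and the root fans keep their direction. So Lemmas~\ref{lem:stable} and~\ref{lem:term} are unaffected. The description in Lemma~\ref{lem:local} is invariant under reversal with 0 and 1 exchanged. Lemma~\ref{lem:cross} compares directions only at two fans that are consecutive on one contact, where they agree. The queries of Lemma~\ref{lem:time} can be made in either direction, and the test for $t(x')$ does not use the direction of that fan. The other arguments do not involve the orientation. Euler's relation in Lemma~\ref{lem:cutgraph} now gives $s=\gamma$.
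\end{proof}

\section{Application to encoding}\label{sec:code}

Let $G$ be a rooted triangulation of genus $g$ with $n$ vertices. Then \textsc{Scan} creates no passive vertices and no diagonals. Call an open edge with two reached ends a \emph{chord}. By Lemma~\ref{lem:disk}, a non-root fan is free if and only if none of its middle edges is a chord, and a conquest makes only the conquered fan vanish. So \textsc{Scan} is one particular execution of the procedure of~\cite{CFL09}. We use the special form of this execution to reduce encoding to the planar case.

\paragraph{The word of a triangulation}
Read the run of \textsc{Scan} backward in time. Write the \emph{block} $\lc^{k-1}\la$ for the conquest of a fan with $k$ faces, and write $\lb$ for a push. Call the resulting word $\omega$. We regard $\la$ and $\lb$ as opening and closing brackets, so $\omega$ is balanced. Define a weight by
\[
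\wt(\la)=0,\qquad\wt(\lb)=1,\qquad\wt(\lc)=-1.
\]
There is one conquest for $v_2$ and one for each complete sector, so there are $N=n-2+4g$ blocks. They account for the $2n-5+4g$ inner faces. Hence $\omega$ has $n-3$ letters $\lc$, and $\wt(\omega)=4g+1$.

The word describes how to glue $G$ together from triangles. Call an edge of the current boundary a \emph{side}. Start with the base edge as the only side, and with a pointer at $v_0$. The pointer represents the top of $S$.
\begin{itemize}
\item For $\lc^{k-1}\la$, attach $k$ triangles with a new common vertex along the $k$ sides that follow the pointer. These sides are replaced by two new ones, and the pointer moves to the new vertex. The $k-1$ vertices between the old sides are now \emph{covered}.
\item For $\lb$, move the pointer back by one side.
\item To undo a cut, glue the side that follows the pointer to another side.
\end{itemize}
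A cut is undone immediately after a block. We specify it by the position of that block and by the number of the other side, among the $2N$ sides in order of creation. From $\omega$ and these data, $G$ is rebuilt in time $O(n+g)$, using doubly linked lists of sides.

Call a word \emph{admissible} if, for each letter $\la$, every factor that starts just after it and does not contain its matching $\lb$ (if any) has nonnegative weight.

\begin{lemma}\label{lem:adm}
Split $\omega$ as $\omega_0\cdots\omega_{2g}$ at the $2g$ positions where a cut is undone. Then each $\omega_i$ is admissible.
\end{lemma}

\begin{proof}
A fan $u\neq r_0$ has a chord when another fan is pushed on top of it. It keeps this chord until it is on top again. Indeed, a cut closes a chord only between the top fan and its forward target. A conquest closes a chord only if that chord is all of $P^-$, and then it joins the new top to a later fan. So no fan strictly below the top of $S$ is free.

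Consider a letter $\la$ of $\omega_i$. Let $u$ be the vertex it creates, and let $w$ be the next vertex on the boundary at that moment. Follow the construction within $\omega_i$, before the matching $\lb$. No gluing occurs. As long as $w$ is not covered, the number of sides from the pointer to $w$ is 1 plus the weight read since $\la$. So if that weight becomes negative, some block covers $w$.

Just after this block, the middle edges of the fan at $u$ lead to $w$ and to vertices created earlier with the pointer at $u$. Before the block, each of these was already covered, or lay after the pointer and not after $w$. So all of them are now covered, that is, unreached. The fan at $u$ is then free and lies strictly below the top of $S$, a contradiction.
\end{proof}

Call a word \emph{good} if it is balanced and admissible, and all its prefixes have nonnegative weight. The next lemma is a variant of the known descriptions of plane triangulations by Tamari intervals and labeled trees~\cite{BB09,Fan18}.

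\begin{lemma}\label{lem:plane}
A nonempty good word made of $N'$ blocks and $N'$ letters $\lb$ determines a rooted plane triangulation with $N'+3$ vertices, from which the word can be recovered. Both conversions take linear time.
\end{lemma}

\begin{proof}
Run the construction with no gluing. The number of sides after the pointer is 1 plus the weight of the prefix read, so each block can be attached. If $h$ is the total weight, finish with $\lc^h\la\lb$, which adds a vertex $v_2$ over the whole path. This gives a simple plane triangulation.

We claim that \textsc{Scan} on this triangulation retraces the construction backward. It makes no cut, by Lemma~\ref{lem:cutgraph}. Consider a state just after a block. The middle edges at the pointer lead to covered vertices, so its fan is free and \textsc{Scan} conquers it. Now consider a state just after a letter $\lb$, with the pointer at $u$. If $u\neq v_0$, let $w$ be the vertex that followed $u$ at its creation. The edge $uw$ is now a middle edge, and $w$ is not covered, by admissibility. So the fan at $u$ is not free. Whether or not $u=v_0$, \textsc{Scan} therefore pushes. This proves the claim, and Lemma~\ref{lem:time} gives the time bound.
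\end{proof}

In positive genus the word $\omega$ need not be good. We repair it by a two-sided version of the cycle lemma~\cite{DM47}. Write $\omega_i=\alpha_i\beta_i$, where $\beta_i$ starts at the first $\la$ that is unmatched in $\omega_i$, and is empty if there is none. Put $\alpha=\alpha_0\cdots\alpha_{2g}$ and $\beta=\beta_0\cdots\beta_{2g}$.

\begin{lemma}\label{lem:rotate}
In linear time one can find factorizations $\beta=\beta'\beta''$ and $\alpha=\alpha''\alpha'$ such that $\beta''\beta'\alpha'\alpha''$ is good.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:adm}, $\alpha$ is admissible and has no unmatched $\la$. Each $\beta_i$ is admissible, has no unmatched $\lb$, and has only prefixes of nonnegative weight. So the same holds for $\beta$. The word $\beta\alpha$ is balanced, since $\omega$ is.

A \emph{start} is the beginning of $\beta$, or the position just after an unmatched $\la$ of $\beta$. A factor of $\beta$ that begins at a start has nonnegative weight. A \emph{candidate} is a balanced factor $\beta''\alpha''$ of $\beta\alpha$, where $\beta''$ is a suffix of $\beta$ beginning at a start and $\alpha''$ is a prefix of $\alpha$. The whole word is a candidate, and each prefix of $\alpha$ belongs to at most one candidate. So we can find a candidate $\beta''\alpha''$ of minimum weight $\mu$ in linear time. We claim:
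\begin{itemize}
\item[$(*)$] Let $\sigma$ be a suffix of $\beta$ beginning at a start, and let $\tau$ be a prefix of $\alpha$. If $\sigma\tau$ has no unmatched $\lb$, then $\wt(\sigma\tau)\geq\mu$.
\end{itemize}
To see this, delete the end of $\tau$ from its first unmatched $\la$ on, if there is one. Then delete the beginning of $\sigma$ up to and including the last $\la$ that is still unmatched, if there is one. Both deleted parts have nonnegative weight, and a candidate remains.

The words $\beta''\alpha''$ and $\beta'\alpha'$ are balanced, and hence so is $\beta''\beta'\alpha'\alpha''$. A pair of brackets matched within $\alpha$ or within $\beta$ encloses the same factor as before. It remains to check the factors of the new word that begin at a start and contain no unmatched $\lb$.

First let the factor begin at a start of $\beta'$ and stay within $\beta'\alpha'$. This covers the prefixes of $\beta'\alpha'$ and the factors that follow an unmatched $\la$ of $\beta'$. If the factor ends in $\beta'$, its weight is nonnegative. Otherwise it is $\sigma\tau$, with $\sigma$ a suffix of $\beta'$ and $\tau$ a prefix of $\alpha'$. Applying $(*)$ to $\sigma\beta''\alpha''\tau$ gives $\wt(\sigma\tau)\geq0$.

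Now let the factor begin at a start of $\beta''$. This covers the prefixes of the new word. If the factor ends before $\alpha''$, its weight is nonnegative, by the property of starts and the previous case. Otherwise it is $\sigma\beta'\alpha'\tau$, with $\sigma$ a suffix of $\beta''$ and $\tau$ a prefix of $\alpha''$. By $(*)$ its weight is at least $\mu+\wt(\beta'\alpha')=\wt(\omega)>0$.
\end{proof}

\begin{theorem}\label{thm:code}
A rooted triangulation of genus $g\geq1$ with $n$ vertices can be encoded with
\[
n\log_2\tfrac{256}{27}+2g\log_2g+O\bigl(g\log(2+n/g)\bigr)
\]
bits. Coding and decoding take time $O(n+g)$. For $n\geq70g$, every code needs $n\log_2\frac{256}{27}+2g\log_2g-O(g+\log n)$ bits in the worst case.
\end{theorem}

\begin{proof}
The word of Lemma~\ref{lem:rotate} is a concatenation of at most $4g+4$ factors of $\omega$. Insert $\la\lb$ after each of them. The word stays good, and every run of letters $\lc$ is now followed by $\la$. Lemma~\ref{lem:plane} turns it into a plane triangulation with $p\leq n+8g+5$ vertices. The code has three parts.

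The first part is this plane triangulation. Poulalhon and Schaeffer~\cite{PS06} represent a rooted plane triangulation with $p$ vertices by a binary word with at most $p$ ones and $3p$ zeros, in linear time in both directions. Apply arithmetic coding~\cite{WNC87} to this word, with probabilities $\frac14,\frac34$ and registers of $O(\log p)$ bits. This gives $p\log_2\frac{256}{27}+O(\log p)$ bits in time $O(p)$.

The second part consists of $n$, $g$, and the lengths of $\beta'$, of $\alpha''$, and of all the $\alpha_i$ and $\beta_i$. These numbers allow us to recover $\omega$ and the positions of the cuts. There are $O(g)$ of them, with sum $O(n+g)$. We write each number $\ell$ in self-delimiting binary, with $O(\log(2+\ell))$ bits. By concavity they take $O(g\log(2+n/g))$ bits.

The third part gives the other side of each gluing. It takes $2g\lceil\log_22N\rceil=2g\log_2g+O(g\log(2+n/g))$ bits. Every step of coding and decoding takes time $O(n+g)$.

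For the lower bound, the number of rooted maps of genus $g$ with one vertex and only triangular faces is
\[
\frac{2\,(6g-3)!}{12^g\,g!\,(3g-2)!}=2^{2g\log_2g-O(g)};
\]
see~\cite{WL72,BV02}. The second barycentric subdivision of such a map is a simple triangulation with $70g-34$ vertices. Insert into one of its faces a rooted plane triangulation with $n-70g+37$ vertices. By Tutte's formula~\cite{Tut62} there are $2^{n\log_2(256/27)-O(g+\log n)}$ choices. Root the result arbitrarily. Both ingredients can be recovered from it with $O(g+\log n)$ further bits, which specify the triangle of insertion, the original edges, and the two roots. The bound follows.
\end{proof}

As $n\to\infty$, we have $g\log(2+n/g)=o(n+g\log g)$ uniformly in $g$. So the code is within a factor $1+o(1)$ of optimal throughout the range $n\geq70g$.

\section{Conclusion and perspectives}

We have shown that $g$-Schnyder woods can be computed in linear time with no dependence on the genus, on triangulations and on all polyhedral maps. The same scan gives an asymptotically optimal code for triangulations. Some questions remain open.

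\subsubsection*{Diagonals}
By Remark~2 and Theorem~\ref{thm:main}, the number of diagonals needed in the worst case lies between $2g$ and $4g$. We have not determined the right constant.

\subsubsection*{Smaller face-width}
Property (P) is used both to conquer a fan and to certify a cut. Our proof therefore does not cover maps that are only 3-connected in the universal cover.

\subsubsection*{Encoding}
We do not claim that the error term in Theorem~\ref{thm:code} is best possible. It would also be interesting to extend the rearrangement of Section~\ref{sec:code} to polyhedral maps, with the planar code of~\cite{FPS08} in place of that of~\cite{PS06}.

\begin{thebibliography}{99}

\bibitem{BV02}
R.~Bacher and A.~Vdovina.
Counting 1-vertex triangulations of oriented surfaces.
\emph{Discrete Math.}, 246:13--27, 2002.

\bibitem{BBC11}
M.~Badent, U.~Brandes, and S.~Cornelsen.
More canonical ordering.
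\emph{J. Graph Algorithms Appl.}, 15(1):97--126, 2011.

\bibitem{BB09}
O.~Bernardi and N.~Bonichon.
Intervals in Catalan lattices and realizers of triangulations.
\emph{J. Combin. Theory Ser. A}, 116(1):55--75, 2009.

\bibitem{Bre00}
E.~Brehm.
3-orientations and Schnyder 3-tree-decompositions.
Master's thesis, Freie Universit\"at Berlin, 2000.

\bibitem{CFKP25}
L.~Castelli Aleardi, \'E.~Fusy, J.-C. Ko, and R.-S. Puscasu.
Computation of toroidal Schnyder woods made simple and fast: from theory to practice.
In \emph{SoCG}, LIPIcs 332, article 30, 2025.

\bibitem{CFL09}
L.~Castelli Aleardi, \'E.~Fusy, and T.~Lewiner.
Schnyder woods for higher genus triangulated surfaces, with applications to encoding.
\emph{Discrete Comput. Geom.}, 42(3):489--516, 2009. arXiv:0904.2776.

\bibitem{CFL10}
L.~Castelli Aleardi, \'E.~Fusy, and T.~Lewiner.
Optimal encoding of triangular and quadrangular meshes with fixed topology.
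In \emph{CCCG}, 2010.

\bibitem{DGL17}
V.~Despr\'e, D.~Gon\c{c}alves, and B.~L\'ev\^eque.
Encoding toroidal triangulations.
\emph{Discrete Comput. Geom.}, 57:507--544, 2017.

\bibitem{DTV99}
G.~Di Battista, R.~Tamassia, and L.~Vismara.
Output-sensitive reporting of disjoint paths.
\emph{Algorithmica}, 23:302--340, 1999.

\bibitem{DM47}
A.~Dvoretzky and T.~Motzkin.
A problem of arrangements.
\emph{Duke Math. J.}, 14:305--313, 1947.

\bibitem{Fan18}
W.~Fang.
Planar triangulations, bridgeless planar maps and Tamari intervals.
\emph{European J. Combin.}, 70:75--91, 2018.

\bibitem{Fel01}
S.~Felsner.
Convex drawings of planar graphs and the order dimension of 3-polytopes.
\emph{Order}, 18:19--37, 2001.

\bibitem{FPS08}
\'E.~Fusy, D.~Poulalhon, and G.~Schaeffer.
Dissections, orientations, and trees with applications to optimal mesh encoding and random sampling.
\emph{ACM Trans. Algorithms}, 4(2), 2008.

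\bibitem{GT85}
H.~N. Gabow and R.~E. Tarjan.
A linear-time algorithm for a special case of disjoint set union.
\emph{J. Comput. System Sci.}, 30:209--221, 1985.

\bibitem{GKL19}
D.~Gon\c{c}alves, K.~Knauer, and B.~L\'ev\^eque.
On the structure of Schnyder woods on orientable surfaces.
\emph{J. Comput. Geom.}, 10(1):127--164, 2019.

\bibitem{GL14}
D.~Gon\c{c}alves and B.~L\'ev\^eque.
Toroidal maps: Schnyder woods, orthogonal surfaces and straight-line representations.
\emph{Discrete Comput. Geom.}, 51:67--131, 2014.

\bibitem{IA87}
H.~Imai and T.~Asano.
Dynamic orthogonal segment intersection search.
\emph{J. Algorithms}, 8:1--18, 1987.

\bibitem{Kan96}
G.~Kant.
Drawing planar graphs using the canonical ordering.
\emph{Algorithmica}, 16(1):4--32, 1996.

\bibitem{Lu14}
H.-I. Lu.
Linear-time compression of bounded-genus graphs into information-theoretically optimal number of bits.
\emph{SIAM J. Comput.}, 43(2):477--496, 2014.

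\bibitem{MT01}
B.~Mohar and C.~Thomassen.
\emph{Graphs on Surfaces}.
Johns Hopkins University Press, 2001.

\bibitem{PS06}
D.~Poulalhon and G.~Schaeffer.
Optimal coding and sampling of triangulations.
\emph{Algorithmica}, 46:505--527, 2006.

\bibitem{Sch89}
W.~Schnyder.
Planar graphs and poset dimension.
\emph{Order}, 5:323--343, 1989.

\bibitem{Sch90}
W.~Schnyder.
Embedding planar graphs on the grid.
In \emph{SODA}, pages 138--148, 1990.

\bibitem{Sua20}
J.~T. Suagee.
Generalized Schnyder woods for surface triangulations.
AMS meeting abstract 1163-05-1097, 2020.

\bibitem{Tut62}
W.~T. Tutte.
A census of planar triangulations.
\emph{Canad. J. Math.}, 14:21--38, 1962.

\bibitem{WL72}
T.~R.~S. Walsh and A.~B. Lehman.
Counting rooted maps by genus.~I.
\emph{J. Combin. Theory Ser. B}, 13:192--218, 1972.

\bibitem{WNC87}
I.~H. Witten, R.~M. Neal, and J.~G. Cleary.
Arithmetic coding for data compression.
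\emph{Comm. ACM}, 30(6):520--540, 1987.

\end{thebibliography}

\end{document}
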